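\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diam}{diam}

\title[The core and the number of maximum cuts]{The size of the core and the number of maximum cuts in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $1/n\ll p\ll1$, the random graph $\Gnp$ typically has $\exp(\Theta(1/p))$ maximum $r$-cuts, and that for constant $p\in(0,1)$ the probability that its maximum $r$-cut is unique is bounded away from both zero and one. This answers a question of Hoshen, Samotij, and Zhukovskii.

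These statements come from a two-sided version of their stability theorem. If $1/n\ll p=1-\Omega(1)$ and $d\le\sqrt{np}$, then the number of vertices whose position is not determined by the cuts within $d$ edges of the maximum typically has order $(d+1)^2/p$. We also find the upper tail of this number up to a constant factor. It is a power law with exponent $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\ge2$. An \emph{$r$-cut} of an $n$-vertex graph $G$ splits its vertices into $r$ parts. It is \emph{maximum} if it is crossed by as many edges as possible, and its \emph{deficit} is the number of edges by which it falls short of this. Two vertices are \emph{$d$-equivalent} if no $r$-cut with deficit at most $d$ separates them. If $r$ of the equivalence classes have more than $n/(r+1)$ vertices each, then these classes form the \emph{$(d,r)$-core} of $G$. We write $\out_d(G)$ for the number of vertices outside the core, and put $\out_d(G)=n$ if there is no core.

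Hoshen, Samotij, and Zhukovskii~\cite{HSZ} showed that, when $1/n\ll p=1-\Omega(1)$, the core of $\Gnp$ disappears at deficits of order $\sqrt{np}$. With high probability (whp), it covers all but $o(n)$ vertices if $d\ll\sqrt{np}$, and it does not exist if $d\ge C\sqrt{np}$. They also found that the expectation of $\out_0(\Gnp)$ has order $\sqrt{n/p}$, and they expected this to be its typical order. As they pointed out, however, it was not known that the probability of having a unique maximum $2$-cut stays away from one.

Our main result gives matching lower and upper bounds on $\out_d(\Gnp)$ throughout their range of densities.

\begin{thm}\label{thm:main}
For all $r\ge2$ and $\delta\in(0,1)$, there are $C,c>0$ such that the following hold. Suppose that $C/n\le p\le1-\delta$, let $d\ge0$ be an integer, and put $k=(d+1)^2/p$.
\begin{enumerate}[label=(\roman*)]
\item\label{i:low} For every $\eps>0$, there is $\gamma=\gamma(r,\delta,\eps)>0$ with the following property. If $np\ge1/\gamma$ and $d\le\sqrt{np}$, then, with probability at least $1-\eps$, some maximum $r$-cut of $\Gnp$ has $\lfloor\gamma k\rfloor$ vertices each of which can be moved on its own to another part at a loss of at most $d$ edges. In particular, $\out_d(\Gnp)\ge\lfloor\gamma k\rfloor$ on this event.
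\item\label{i:tail} If $k\le K\le cn$, then $\Pr(\out_d(\Gnp)\ge K)\ge c\sqrt{k/K}$.
\item\label{i:up} For every $K>0$, we have $\Pr(\out_d(\Gnp)\ge K)\le C\sqrt{k/K}$.
\end{enumerate}
\end{thm}

Thus, if $np\to\infty$, $d\le\sqrt{np}$, and $\omega\to\infty$ arbitrarily slowly, then whp
\[
\Big\lfloor\frac{(d+1)^2}{\omega p}\Big\rfloor\le\out_d(\Gnp)\le\frac{\omega(d+1)^2}{p}.
\]
The typical order of $\out_0$ is therefore $1/p$, contrary to the prediction in~\cite{HSZ}, and the larger mean is produced by the heavy tail. Taking $K=\alpha n$ for a small constant $\alpha$, we also see that the threshold found in~\cite{HSZ} is coarse: for $d+1\le\sqrt{\alpha np}$, the core misses at least $\alpha n$ vertices with probability $\Theta((d+1)/\sqrt{\alpha np})$.

\subsection{The number of maximum cuts}
Since the vertices in part~\ref{i:low} can be moved individually, we are able to count maximum cuts.

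\begin{thm}\label{thm:count}
The following hold for every $r\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If $1/n\ll p\ll1$ and $\omega\to\infty$, then whp the number of maximum $r$-cuts of $\Gnp$ lies between $e^{1/(\omega p)}$ and $e^{\omega/p}$.
\item For every $\delta>0$, there is $c>0$ such that, if $\delta\le p\le1-\delta$ and $n$ is large, then the probability that $\Gnp$ has a unique maximum $r$-cut lies in $[c,1-c]$.
\end{enumerate}
\end{thm}

\subsection{Relation to previous works}
Cores were introduced by DeMarco and Kahn~\cite{DK}; see~\cite{Hos} for a recent use in hypergraphs. Brightwell, Panagiotou, and Steger~\cite{BPS} bounded the distance between two maximum $2$-cuts by studying the effect of added edges, and the argument of~\cite{HSZ} develops this idea. Our Lemmas~\ref{lem:id} and~\ref{lem:basic} are weighted versions of that argument.

Maximum cuts of random graphs are closely related to the Sherrington--Kirkpatrick spin glass~\cite{DMS}, and we were guided by three ideas from the physics of that model. The first is that stability limits the number of spins with a small local field~\cite{PP}. Our Lemma~\ref{lem:cycle} is a rigorous relative of the many-spin form of this argument in~\cite{YBMW}. The second is that this limit should be attained, which is known as marginal stability~\cite{MW}. The third is the prediction that rearrangements of the ground state have power-law sizes~\cite{LMW}. Our proofs use no results about spin glasses.

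\subsection*{Proof outline}
The \emph{margin} of a vertex is the cost of moving it alone. We first show that the edges among vertices of small margin are distributed almost as in a fixed set. It follows that a nearly-maximum cut at distance $s^2/p$ from a maximum one moves a substantial share of the vertices with margin at most about $s$. An edge-adding identity then shows that such a cut with deficit at most one exists with probability $O(1/s)$. This leads to the upper bound.

The lower bounds use the same identity in the opposite direction. Adding edges lowers margins at a steady rate. In equilibrium, this has to be balanced by changes of the maximum cut. Large changes are too rare to achieve this, and smaller ones require many vertices of small margin.

\subsection*{Organisation}
Section~\ref{sec:prelim} collects the basic tools, and Section~\ref{sec:soft} studies vertices of small margin. We prove Theorem~\ref{thm:main}\ref{i:up} in Section~\ref{sec:upper}. In Section~\ref{sec:lower}, we use it to prove the two lower bounds and Theorem~\ref{thm:count}.

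\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Fix $r$ and $\delta$, and put $q=1-p\ge\delta$, $D=np$, and $\eps_0=\delta/(100r^2)$. The letters $C,c$ denote positive constants that depend only on $r,\delta$ and may change from line to line. We always assume that $D$ is sufficiently large. Expectations refer to $G\sim\Gnp$, and $\Ex[Y;\cE]$ means $\Ex[Y\1_\cE]$.

We describe cuts by colourings $\tau\colon[n]\to[r]$. Let $H_G(\tau)$ be the number of monochromatic edges, so that the deficit is $\df(\tau)=H_G(\tau)-\min H_G$. Colourings of deficit zero are \emph{optimal}. Let $\sigma=\sigma_G$ be the lexicographically first optimal colouring and let $V_1,\dots,V_r$ be its classes. A pair of distinct vertices is \emph{internal} if it lies inside one of these classes. For $v\in V_a$ and $b\ne a$, define the \emph{margins}
\[
h_{v,b}=\deg(v,V_b)-\deg(v,V_a)\ge0,\qquad h_v=\min_{b\ne a}h_{v,b}.
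\]
Write $h(A)=\sum_{v\in A}h_v$, $N(t)=|\{v:h_v\le t\}|$, and $N_{ab}(t)=|\{v\in V_a:h_{v,b}\le t\}|$. For $s\ge1$, we use the following smoothed version of $pN(s)/s^2$ and its logarithm:
\[
\xi_s=\frac p{s^2}\sum_v\Big(1+\frac{h_v}s\Big)^{-20},\qquad\Lambda_s=\log(e+\xi_s).
\]
Note that
\begin{equation}\label{eq:xi}
\xi_t\le(t/s)^{18}\xi_s\qquad\text{for }t\ge s.
\end{equation}

A colouring $\tau$ \emph{moves} $v$ if $\tau(v)\ne\sigma(v)$. It is \emph{aligned} if no relabelling of its colours moves fewer vertices. Let $X_d$ be the set of vertices moved by some aligned colouring of deficit at most $d$, and let $x_d=|X_d|$. Let $R_d$ be the largest number of vertices moved by one such colouring. If such a colouring moves $v$ to colour $b$, then moving $v$ back gains at most $d$ edges, and so
\begin{equation}\label{eq:margin}
h_{v,b}\le d+2\deg(v,X_d).
\end{equation}

For sets of vertices $S,T,A$, define
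\[
\Delta(S,T)=\sum_{u\in S}\sum_{v\in T}(\1_{uv\in G}-p),\qquad\disc(A)=\max_{S,T\subseteq A}|\Delta(S,T)|.
\]
If $y,y'\in[-1,1]^A$, then $|\sum_{u,v}y_uy'_v(\1_{uv\in G}-p)|\le4\disc(A)$. Choosing random signs, we obtain
\begin{equation}\label{eq:blocks}
\Big|\sum_i\Delta(A_i,A_i)\Big|\le4\disc(A)\qquad\text{for disjoint }A_1,A_2,\ldots\subseteq A.
\end{equation}
Finally, let $B$ be the set of vertices moved by $\tau$ and put $z_v=e_{\tau(v)}-e_{\sigma(v)}\in\mathbb R^r$. Expanding $\langle e_{\tau(u)},e_{\tau(v)}\rangle$ for each edge $uv$ gives
\begin{equation}\label{eq:energy}
\df(\tau)=\sum_{v\in B}h_{v,\tau(v)}+\frac p2\Big\|\sum_{v\in B}z_v\Big\|^2+\frac12\sum_{u,v\in B}(\1_{uv\in G}-p)\langle z_u,z_v\rangle.
\end{equation}
The last term is at most $C\disc(B)$ in absolute value.

\subsection{Typical graphs}
Call $G$ \emph{typical} if $|\Delta(S,T)|\le C_0(\sqrt{D|S||T|}+n)$ for all $S,T$. By Bernstein's inequality and the union bound, we may fix $C_0\ge1$ so that this fails with probability at most $e^{-10n}$.

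The random variables that we average are bounded by a power of $n$. We shall therefore assume inside expectations that $G$ is typical, and suppress the resulting additive errors, which are at most $e^{-9n}$. The only exception is the proof of Proposition~\ref{prop:reg}, where exponentially many such errors are summed and we record them.

For $v\in V_a$, put $\theta_v=p(|V_a|-1)-\deg(v,V_a)$. Call $v$ \emph{saturated} if it has fewer than $\delta n/(2r)$ non-neighbours in some $V_b$. Call it \emph{ordinary} if it is not saturated and $\deg v\le50D$.

\begin{lemma}\label{lem:typ}
Every typical graph has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{t:dev} For all $S,T$, both $\sum_{v\in S}|\deg(v,T)-p|T||$ and $\sum_{v\in S}|\theta_v|$ are at most $Cn(\sqrt{p|S|}+1)$.
\item\label{t:bal} The classes of each colouring of deficit at most $n$ have size $n/r\pm\eps_0n$. If such a colouring $\tau$ is aligned and $a\ne b$, then $|V_a\setminus\tau^{-1}(b)|\ge n/(4r)$.
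\item\label{t:fine} We have $\sum_vh_v\le Cn\sqrt D$, and $\theta_v\ge-C\sqrt D-(\deg v-D)_+$ for every $v$.
\item\label{t:ord} At most $C$ vertices are saturated and at most $C/p$ are not ordinary.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{t:dev}, split $S$ according to the sign of the summand and, in the second sum, the colour. A colouring with class sizes $n_a$ has $\frac p2\sum n_a^2+O(n\sqrt D)$ monochromatic edges. Comparison with an equipartition gives $n_a=n/r+O(nD^{-1/4})$ when the deficit is at most $n$. If $\tau$ is aligned, then exchanging its colours $a$ and $b$ does not increase its agreement with $\sigma$, whence $3|V_a\cap\tau^{-1}(b)|\le|V_a|+|\tau^{-1}(b)|$. This proves~\ref{t:bal}. Next,
\[
0\le\sum_{v\in V_a}h_{v,b}=p|V_a|(|V_b|-|V_a|)+O(n\sqrt D)
\]
for all $a\ne b$. Hence $p|V_a|=D/r+O(\sqrt D)$, which gives~\ref{t:fine} because $\deg(v,V_{\sigma(v)})\le(\deg v)/r$. Finally, \ref{t:ord} follows by applying~\ref{t:dev} to the sets of offending vertices.
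\end{proof}

The next fact holds because any other relabelling changes at least $n/(2r)$ vertices outside $X$.

\begin{fact}\label{fact:label}
Let $G$ be typical and $|X|\le\eps_0n$. Suppose that every colouring of deficit at most $d$ in a graph $G'$ can be relabelled to agree with $\sigma_G$ outside $X$. Then $X_d(G')$ is the set of vertices on which these relabelled colourings do not all agree.
\end{fact}

Let $G$ be typical and $d\le n$. If $x_d\le\eps_0n$, then the sets $V_a\setminus X_d$ form the core. Conversely, if $\out_d(G)\le\eps_0n$, then $x_d\le\eps_0n$ by Lemma~\ref{lem:typ}\ref{t:bal} and Fact~\ref{fact:label}. Thus $\min\{x_d,\eps_0n\}=\min\{\out_d(G),\eps_0n\}$, and it suffices to prove parts \ref{i:tail} and~\ref{i:up} of Theorem~\ref{thm:main} for $x_d$. Note also that $X_d$ contains every vertex of margin at most $d$.

\subsection{Adding edges}
An internal non-edge $uv$ is \emph{critical} if $\sigma_{G+uv}\ne\sigma_G$. An internal non-edge separated by an optimal colouring is critical, and every critical pair meets $X_1$. Adding a non-critical internal non-edge $uv$ lowers by one the deficit of each colouring that separates $u$ and $v$, as well as all margins of $u$ and $v$. It changes no other deficit or margin.

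Given a function $w$ of the graph and an internal non-edge $uv$, write $w^+=w(G+uv)$ if $uv$ is not critical, and $w^+=0$ if it is. The symbol $\sum'$ denotes the sum over ordered pairs $(v,u)$ that form an internal non-edge.

\begin{lemma}\label{lem:id}
For arbitrary weights $w_{vu}=w_{vu}(G)$ on ordered internal pairs,
\[
p\,\Ex\sum\nolimits'(w_{vu}-w_{vu}^+)=\Ex\sum_{(v,u)\text{ internal}}(p-\1_{uv\in G})w_{vu}.
\]
If $w_{vu}=w_v$ does not depend on $u$, then the right-hand side is $\Ex\sum_v\theta_vw_v$.
\end{lemma}

\begin{proof}
Deleting an internal edge does not change $\sigma$. Hence $G\mapsto G+uv$ is a bijection from the graphs in which $uv$ is a non-critical internal non-edge to those in which it is an internal edge. It multiplies probabilities by $p/q$. Therefore $p\,\Ex\sum'w_{vu}^+=q\,\Ex\sum_{\text{internal}}\1_{uv\in G}w_{vu}$, which is the assertion.
\end{proof}

A function $f$ with $0\le f\le n^C$ is \emph{tame} if there are $\alpha_v=\alpha_v(G)\ge0$ with $\sum_v\alpha_v\le C$ such that $f^+\le(1+\alpha_u+\alpha_v)f$ for every internal non-edge $uv$. A product of boundedly many tame functions is tame. The functions $\xi_s$ and $\sum_ve^{-\nu h_v}$, for $s\ge1$ and $0<\nu\le1$, are tame: only the terms of $u$ and $v$ change, and each grows by a bounded factor. For the same reason $\Lambda_s$ is tame.

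\begin{lemma}\label{lem:basic}
Let $|A|\le\eps_0n$ and $0\le d\le n$, and suppose that $f$ satisfies the definition of tameness for pairs disjoint from $A$. Then
\[
\Ex\big[f\cdot|X_d\setminus A|\big]\le C(d+1)\frac n{\sqrt D}\,\Ex f.
\]
\end{lemma}

\begin{proof}
For an internal pair $uv$ disjoint from $A$, let $w_{vu}=fm_{uv}$, where $m_{uv}-1$ counts the $i\in\{0,\dots,d-1\}$ for which $u$ and $v$ are $i$-equivalent. Give all other pairs weight zero. We always have $m_{uv}^+\le m_{uv}$, and $m_{uv}^+\le m_{uv}-1$ if $u$ and $v$ are not $d$-equivalent.

By Lemma~\ref{lem:typ}\ref{t:bal}, at least $cn|X_d\setminus A|$ internal pairs disjoint from $A$ are not $d$-equivalent. By~\eqref{eq:blocks}, at least $qcn|X_d\setminus A|-Cn\sqrt D$ of them are non-edges. Hence
\[
\sum\nolimits'(w_{vu}-w_{vu}^+)\ge f\cdot\big(qcn|X_d\setminus A|-Cn\sqrt D-C(d+1)n\big).
\]
Again by~\eqref{eq:blocks}, the right-hand side in Lemma~\ref{lem:id} is at most $C(d+1)n\sqrt D\,\Ex f$.
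\end{proof}

We shall also use a cruder comparison.

\begin{lemma}\label{lem:switch}
For every $M$, there is $M'$ such that the following holds. Let $\cP,\cP'$ be sets of pairs $(G,v)$. Suppose that each $(G,v)\in\cP$ comes with a list $u_1,\dots,u_m$ of $m\le M$ vertices of degree at most $50D$, repetitions allowed. Suppose that there are at least $(n/M)^m$ sequences $w_1,\dots,w_m$ for which the $u_iw_i$ are distinct non-edges whose addition yields a pair $(G',v)\in\cP'$. If each $(G',v)$ arises from at most $M$ lists, then
\[
\Ex|\{v:(G,v)\in\cP\}|\le M'\,\Ex|\{v:(G,v)\in\cP'\}|.
\]
\end{lemma}

\begin{proof}
The graph $G'$ is at least $p^m$ times as likely as $G$. Given $(G',v)$ and the list, there are at most $(50D+M)^m$ possibilities for the $w_i$, and these determine $G$. Now count in two ways, separately for each $m$.
\end{proof}

\section{Vertices of small margin}\label{sec:soft}

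A fixed set of $j\ge1/p$ vertices typically has discrepancy $O(j\sqrt{jp})$, but a union bound over all such sets loses a factor that grows with $n/j$. The main result of this section avoids this loss for sets of small margin. Call a typical graph \emph{$j$-regular} if, writing $s=\sqrt{jp}$, we have
\begin{equation}\label{eq:reg}
\disc(A)\le C_1sj\log\Big(e+\xi_s+\frac{h(A)}{sj}\Big)\qquad\text{whenever }|A|\le j.
\end{equation}

\begin{prop}\label{prop:reg}
If $C_1$ is a sufficiently large constant, then, for every integer $j\ge C_1/p$, the probability that $G$ is typical but not $j$-regular is at most $e^{-j}$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:reg}}
If $j>\eps_0n$, then \eqref{eq:reg} follows from typicality. We thus assume that $j\le\eps_0n$, so that $\sqrt{C_1}\le s\le\sqrt D$.

Let $U$ be the number of edges that meet a vertex of degree above $50D$. If $U=m$, then there are at most $m/(25D)$ such vertices. Thus, for integers $m\ge1/p$,
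\[
\Pr(U=m)\le\sum_{i\le m/(25D)}\binom ni\binom{in}mp^m\le\Big(\frac e{25}\Big)^mD^{2m/(25D)}(1+D^{-2})^n\le e^{-2m}.
\]
In particular, $\Pr(U\ge y)\le e^{-y}$ for all $y\ge1/p$.

Fix $t\ge s$, put $\Phi=\sum_ve^{-h_v/t}$, and define
\[
W_A=\prod_{v\in A}\frac{je^{-h_v/t}}{j+\Phi}.
\]
Then $W_A\le1$ and $\sum_AW_A\le e^j$. Fix $A$ with $|A|\le j$ and disjoint $S,T\subseteq A$. Put $m=|S||T|$, let $Y$ be the number of edges between $S$ and $T$, and let $z(\ell)=\Ex[W_A;Y=\ell]$. We compare consecutive values of $z$ by a switching.

Let $u\in S$ and $v\in T$ be ordinary vertices of a typical graph $G$. For each $x\in\{u,v\}$ and each colour $a\ne\sigma(x)$, join $x$ to a uniformly random non-neighbour in $V_a\setminus A$. Then delete $uv$ if it is an edge and add it otherwise. Call the result $G'$. The switching \emph{succeeds} if all the new neighbours lie outside $X_1$. This has probability $\pi_{uv}\ge1-C|X_1\setminus A|/n$. We put $\pi_{uv}=0$ when the switching is not defined.

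We claim that $\sigma_{G'}=\sigma$ after a successful switching. The edges to the new neighbours cannot lower $H(\tau)-H(\sigma)$, and changing $uv$ lowers it by at most one. So we need only consider aligned colourings $\tau$ of deficit at most one that move some $x\in\{u,v\}$. Such a $\tau$ makes one of the new edges at $x$ monochromatic, which compensates for $uv$. This proves the claim. Moreover, no margin decreases, those of $u$ and $v$ grow by at most two, and the other margins in $A$ do not change. Hence $W_A(G')\ge e^{-4/s}W_A(G)$.

For $x\in A$, put
\[
\beta_x=\frac1D\Big(1+\sum_a\big(\deg(x,V_a\setminus A)-p|V_a\setminus A|\big)_+\Big).
\]
Then $\sum_{x\in A}\beta_x\le Cj/s$ by Lemma~\ref{lem:typ}\ref{t:dev}, and $\beta_x\le C$ for ordinary $x$. Given $G',u,v$, we recover $G$ by choosing, for each pair $(x,a)$, one of the $k_{x,a}=\deg_{G'}(x,V_a\setminus A)$ edges from $x$ to $V_a\setminus A$. The probability mass that successful switchings bring to $G'$ is therefore at most
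\[
\Pr(G')\cdot(p/q)^{\pm1}\prod_{(x,a)}\frac{qk_{x,a}}{p(|V_a\setminus A|-k_{x,a}+1)},
\]
with the plus sign when $uv$ is deleted. Each factor in the product is at most $1+C\beta_x$, so the product is at most $\gamma_{uv}=1+C(\beta_u+\beta_v)$. Here $\gamma_{uv}$ may be evaluated in either $G$ or $G'$. Summing over $u\in S$ and $v\in T$, we obtain
\begin{align}
\Ex\Big[W_A\sum_{uv\in G}\pi_{uv};Y=\ell\Big]&\le e^{4/s}\frac pq\,\Ex\Big[W_A\sum_{uv\notin G}\gamma_{uv};Y=\ell-1\Big],\label{eq:del}\\
\Ex\Big[W_A\sum_{uv\notin G}\frac{\pi_{uv}}{\gamma_{uv}};Y=\ell\Big]&\le e^{4/s}\frac qp(\ell+1)z(\ell+1).\label{eq:add}
\end{align}

The function $W_A\1_{Y=\ell}$ does not increase when we add a non-critical internal edge disjoint from $A$. Lemma~\ref{lem:basic} thus gives $\Ex[W_A|X_1\setminus A|/n;Y=\ell]\le Cz(\ell)/s$. Further, $\sum_{u,v}(\gamma_{uv}-1)\le Cj^2/s$. At most $Cj/p\le Cj^2/s$ pairs in $S\times T$, and at most $U+Cj$ edges among them, have an endpoint that is not ordinary.

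Let $M$ be a large constant, take $C_1\ge M^2$, and let $y\ge Msj$. Since $pm\le s^2j$ and $pj^2/s=sj$, inequalities \eqref{eq:del} and~\eqref{eq:add} become
\begin{align*}
(pm+y/2)z(\ell)&\le(pm+Csj)z(\ell-1)+\ell\,\Ex[W_A;U>y/4]&&\text{if }\ell=pm+y,\\
(pm-Csj)z(\ell)&\le(pm-y+1)z(\ell+1)&&\text{if }\ell=pm-y\ge0.
\end{align*}
Here $C$ does not depend on $M$. For large $M$, the coefficient of $z$ on the right is in both cases at most $e^{-2/s}$ times the one on the left.

Now let $Z_i$ be the sum of $\Ex[W_A;\,i\le|\Delta(S,T)|<i+1]$ over the at most $4^n$ triples $(A,S,T)$. Then $Z_i\le(3e)^j$ for all $i$. For $i\ge Msj$, restoring the suppressed errors, we have
\[
Z_i\le e^{-2/s}Z_{i-1}+2(3e)^je^{-i/4}+e^{-7n}.
\]
It follows that $Z_i\le C^je^{-2i/s}+se^{-7n}$ for all $i$. In a typical graph, $|\Delta(S,T)|\le2C_0sn$. Since $s\le\sqrt j$, we conclude that
\[
\Ex\Big[\sum_{A,S,T}W_Ae^{|\Delta(S,T)|/(2C_0s)};\ G\text{ typical}\Big]\le C^j.
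\]
Apply Markov's inequality for each $t\in\{s,2s,4s,\dots\}$, with failure probability $e^{-j}s/(2t)$. Outside an event of probability $e^{-j}$, a typical graph satisfies
\[
|\Delta(S,T)|\le Cs\Big(j+\log\frac{2t}s+\frac{h(A)}t+j\log\Big(1+\frac\Phi j\Big)\Big)
\]
for all these $t$ and all $(A,S,T)$. Choose the least $t$ with $t\ge h(A)/j$ and note that $\Phi\le C(t/s)^{20}j\xi_s$. This gives the bound in~\eqref{eq:reg} for disjoint $S,T$. By considering a random bipartition of $A$, we see that $\disc(A)$ is at most $j$ plus four times the maximum over disjoint pairs. \qed

\subsection{Consequences}
For typical $G$, let $j_*$ be the least integer $j_*\ge C_1/p$ such that $G$ is $j$-regular for all $j\ge j_*$. For other graphs, put $j_*=n$. By Proposition~\ref{prop:reg},
\begin{equation}\label{eq:jstar}
\Pr(j_*>K)\le Ce^{-K}\qquad\text{for }K\ge2C_1/p.
\end{equation}

\begin{lemma}\label{lem:exc}
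There is a constant $c_0>0$ such that the following hold for all typical $G$ and all $j\ge j_*$, where $s=\sqrt{jp}$.
\begin{enumerate}[label=(\alph*)]
\item\label{e:a} If $\tau$ has deficit at most one and the set $B$ of vertices it moves has size $j$, then $\xi_s\ge c_0$ and
\[
\sum_{v\in B}h_{v,\tau(v)}+\frac p2\Big\|\sum_{v\in B}z_v\Big\|^2\le Csj\Lambda_s.
\]
\item\label{e:b} If $x_d\le j$, then $h(X_d)+\sum_{v\in X_d}\deg(v,X_d)\le C(d+s^2+s\Lambda_s)j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, let $\Sigma$ be the sum to be bounded. In~\ref{e:a}, we get $\Sigma\le Csj\log(e+\xi_s+\Sigma/(sj))$ from \eqref{eq:energy} and~\eqref{eq:reg}, so $\Sigma\le Csj\Lambda_s$. Jensen's inequality then gives $\xi_s\ge(1+C\Lambda_s)^{-20}$, which forces $\xi_s\ge c_0$. In~\ref{e:b}, inequality~\eqref{eq:margin} gives $\Sigma\le dj+3pj^2+3\disc(X_d)$, and we apply~\eqref{eq:reg} in the same way.
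\end{proof}

Our next lemma says that vertices of small margin cannot be abundant in all directions of a cycle of colours, as we could then improve $\sigma$.

\begin{lemma}\label{lem:cycle}
Let $a_1,\dots,a_m$ be $m\ge2$ distinct colours, let $a_{m+1}=a_1$, and let $t,\lambda\ge1$. Suppose that each $A_i\subseteq V_{a_i}$ consists of $J$ vertices $v$ with $h_{v,a_{i+1}}\le t$, and that $A=\bigcup_iA_i$ satisfies $\disc(A)\le\lambda J\sqrt{Jp}$. Then $\sqrt{Jp}\le C\lambda t$.
\end{lemma}

\begin{proof}
Let $\eta=c'/\lambda^2$ for a small constant $c'$. We may assume that $\eta Jp$ is large. Put $z_v=e_{a_{i+1}}-e_{a_i}$ for $v\in A_i$, and define
\[
Q(x,x')=\sum_{u,v\in A}x_ux'_v(\1_{uv\in G}-p)\langle z_u,z_v\rangle.
\]
Given $x\in[0,1]^A$, move each $v\in A_i$ to colour $a_{i+1}$ independently with probability $x_v$. The expected deficit is nonnegative, so
\begin{equation}\label{eq:frac}
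0\le t\sum_vx_v+\frac p2\Big\|\sum_vx_vz_v\Big\|^2+\frac12Q(x,x).
\end{equation}

Split $A_1$ into nearly equal halves $S$ and $T$. For $v\in S$, let the $\zeta_v+\eta$ be independent Bernoulli variables with mean $\eta$. For $u\in T$, put
\[
g_u=\sum_{v\in S}(\1_{uv\in G}-p)\zeta_v,\qquad y_u=\frac12\Big(\operatorname{sgn}g_u-\frac1{|T|}\sum_{u'\in T}\operatorname{sgn}g_{u'}\Big).
\]
Extend $\zeta$ and $y$ by zero to $A$ and take $x=\eta(1-y)+\zeta$. Then $\sum x_vz_v=\sum\zeta_vz_v$. Both $p\|\sum\zeta_vz_v\|^2+Q(\zeta,\zeta)$ and $Q(1,\zeta)$ have mean zero. Averaging~\eqref{eq:frac} and dividing by $\eta$ therefore gives
\[
\Ex Q(y,\zeta)\le rtJ+C\eta\disc(A).
\]
On the other hand, $Q(y,\zeta)=2\sum y_ug_u\ge\sum|g_u|-|\sum g_u|$, and
\[
\Ex\Big|\sum_ug_u\Big|\le2\eta\sum_{v\in S}|\Delta(T,\{v\})|\le4\eta\disc(A).
\]
Since $\disc(A)<p|S||T|/4$, at least half of the $u\in T$ have at least $p|S|/2$ neighbours in $S$. For these $u$, Jensen's inequality and the standard bound on the mean absolute deviation of a binomial variable give $\Ex|g_u|\ge q\,\Ex|\sum_{v\in S:\,uv\in G}\zeta_v|\ge c\sqrt{\eta Jp}$. Altogether, $c\sqrt{\eta Jp}\le rt+C\eta\lambda\sqrt{Jp}$. If $c'$ is small, then the last term is at most half of the left-hand side.
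\end{proof}

\section{The upper bound}\label{sec:upper}

We bound, in turn, the distance $R_1$, the size of $X_1$, and the size of $X_d$.

\subsection{Distant cuts}
Fix $s\ge1$. For $v\in V_a$, define
\[
\phi_v=\sum_{t\in\{s,2s,4s,\dots\}}\sqrt{\frac ts}\ \sum_{b\ne a}\frac{(2-h_{v,b}/t)_+}{N_{ab}(3t)+t^2/p}.
\]
These weights detect every distant colouring of small deficit.

\begin{lemma}\label{lem:cover}
Suppose that $G$ is typical and $s\ge C\Lambda_s$ for a large constant $C$. If $\tau$ has deficit at most one and moves exactly $j\ge s^2/p\ge j_*$ vertices, then there are colours $a\ne b$ and at least $cj$ vertices $v\in V_a\cap\tau^{-1}(b)$ with $\phi_v\ge c/(\Lambda_s^4j)$.
\end{lemma}

\begin{proof}
Put $s'=\sqrt{jp}$ and $\lambda=\Lambda_{s'}$. By~\eqref{eq:xi}, $\lambda\le\Lambda_s+18\log(s'/s)$, so $\lambda/s'$ is small. By Lemma~\ref{lem:exc}\ref{e:a}, there is $t\in\{s,2s,\dots\}$ with $s'\le t\le Cs'\lambda$ such that at most $j/(10r)$ moved vertices have $h_{v,\tau(v)}>t$. Call $(a,b)$ \emph{heavy} if at least $j/(10r^3)$ vertices $v$ with $h_{v,b}\le t$ are moved from $a$ to $b$. All but at most $j/(5r)$ of the moved vertices move along heavy pairs.

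The heavy pairs contain a directed cycle. Otherwise, we could number the colours so that every heavy pair is increasing, and then $\sum_v(\tau(v)-\sigma(v))\ge j/2$. But this sum is at most $C\|\sum z_v\|\le Cj\sqrt{\lambda/s'}$, again by Lemma~\ref{lem:exc}\ref{e:a}.

Let $J=\lceil M\lambda^4j\rceil$ for a large constant $M$, and suppose that $N_{ab}(3t)\ge J$ for all pairs $(a,b)$ of this cycle. Choose $J$ such vertices for each pair, and let $A$ be the union. As $G$ is $rJ$-regular, \eqref{eq:xi} gives $\disc(A)\le C\lambda\log M\cdot J\sqrt{Jp}$. Lemma~\ref{lem:cycle} now yields $\sqrt M\lambda^2s'\le C\lambda^2s'\log M$, which is false.

Hence some heavy pair has $N_{ab}(3t)+t^2/p\le C\lambda^4j$. The vertices that make it heavy satisfy $\phi_v\ge c\sqrt{s'/s}/(\lambda^4j)\ge c/(\Lambda_s^4j)$.
\end{proof}

\begin{prop}\label{prop:radius}
For every $s\ge1$ and every tame $f$,
\[
\Ex\big[f;\,R_1\ge s^2/p\ge j_*\big]\le\frac Cs\,\Ex[f\Lambda_s^4].
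\]
\end{prop}

\begin{proof}
Put $K=s^2/p$ and $F=f\Lambda_s^4$, which is tame. The event $s<C\Lambda_s$ contributes at most $C\,\Ex F/s$. Let $\cE$ be the event that $R_1\ge K\ge j_*$ and $s\ge C\Lambda_s$. We apply Lemma~\ref{lem:id} with $w_v=F\phi_v\chi$, where $\chi=1+\1_{R_0<K}$.

We have $\phi_v\le C/s$. The denominators in $\phi_v$ cannot decrease when margins are lowered, so $\phi_v^+\le\phi_v+\psi_v$, where
\[
\psi_v=\sum_t\sqrt{\frac ts}\sum_{b\ne a}\frac{\1\{h_{v,b}\le3t\}}{t(N_{ab}(3t)+t^2/p)}\qquad\text{and}\qquad\sum_v\psi_v\le\frac Cs.
\]
Since $\chi^+\le\chi\le2$, it follows that
\[
w_v-w_v^+\ge F\phi_v(\chi-\chi^+)-CF\big(\psi_v+(\alpha_u+\alpha_v)\phi_v\big).
\]
The subtracted terms sum to at most $CFn/s$.

On $\cE$, choose $\tau$ of least deficit among the aligned colourings that move at least $K$ vertices, and say it moves $j$. Every internal non-edge separated by $\tau$ has $\chi-\chi^+\ge1$. By Lemma~\ref{lem:typ}\ref{t:bal} and typicality, at least $cjn$ non-edges join the vertices supplied by Lemma~\ref{lem:cover} to $V_a\setminus\tau^{-1}(b)$. Hence
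\[
\sum\nolimits'(w_v-w_v^+)\ge cnf\1_\cE-CFn/s.
\]
Finally, Lemma~\ref{lem:typ}\ref{t:dev} gives
\[
\sum_v|\theta_v|\phi_v\le C\sum_t\sqrt{\frac ts}\sum_{a\ne b}\frac{n(\sqrt{pN_{ab}(3t)}+1)}{N_{ab}(3t)+t^2/p}\le C\sum_t\sqrt{\frac ts}\cdot\frac Dt\le\frac{CD}s.
\]
Lemma~\ref{lem:id} now shows that $\Ex[f;\cE]\le C\,\Ex F/s$.
\end{proof}

We control $\Lambda_s$ through the very quantity that we wish to bound. For our fixed $n$ and $p$, define
\[
\Gamma=\sup_{d\ge0,\,K>0}\frac{\sqrt{Kp}}{d+1}\Pr(x_d\ge K)\le\sqrt D,\qquad L=\log(e+\Gamma).
\]
We shall prove that $\Gamma\le CL^4$, which implies that $\Gamma\le C$.

Since $N(t)\le x_{\lfloor t\rfloor}$, we have $\Ex(pN(t)/t^2)^{1/4}\le C\sqrt{1+\Gamma}$ for $t\ge1$. For $y\ge1$, let $\xi_{s,y}$ be the contribution to $\xi_s$ of the vertices with $h_v>ys$. Splitting these vertices dyadically by margin and using the subadditivity of $x^{1/4}$, we obtain
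\begin{equation}\label{eq:moments}
\Ex\xi_{s,y}^{1/4}\le Cy^{-9/2}\sqrt{1+\Gamma}\qquad\text{and}\qquad\Ex\xi_s^{1/4}\le C\sqrt{1+\Gamma}.
\end{equation}
In particular, $\Ex\Lambda_s^4\le CL^4$. Proposition~\ref{prop:radius} with $f=1$ and \eqref{eq:jstar} now give
\begin{equation}\label{eq:radius}
\Pr(R_1\ge K)\le CL^4/\sqrt{Kp}\qquad\text{for all }K>0.
\end{equation}

\subsection{From distances to the core}
Many nearby cuts could together move a large set of vertices. To exclude this, we observe that an edge added between two independently movable vertices ties them together, while there cannot be many tied edges.

Let $X^*\subseteq X_0$ be the set of vertices that receive exactly two colours in aligned optimal colourings, and let $x^*=|X^*|$. Let $\diam$ be the largest Hamming distance between two optimal colourings, after the best relabelling, so that $R_0\le\diam\le2R_0$. Let $\cE_K$ be the event that $\diam\le K$ and $x_0\le\eps_0n$.

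\begin{lemma}\label{lem:tied}
For every $K\ge1/p$, we have $\Ex[x^*;\cE_K]\le CL^4\sqrt{K/p}$.
\end{lemma}

\begin{proof}
Call two vertices of $X^*$ \emph{tied} if they are moved by the same aligned optimal colourings. The classes of this relation have size at most $R_0$. By~\eqref{eq:blocks}, at most $px^*R_0/2+2\disc(X^*)$ edges join tied vertices.

Suppose that $G\in\cE_K$. There are colours $a\ne b$ and a set $Y\subseteq X^*\cap V_a$ of at least $x^*/r^2$ vertices whose second colour is $b$. For each $v\in Y$, fix an aligned optimal $\tau_v$ that moves $v$. The number of non-edges $uv$ inside $Y$ such that $\tau_u$ does not move $v$ and $\tau_v$ does not move $u$ is at least
\[
\tfrac12\big(q|Y|^2-|Y|-\disc(X^*)\big)-|Y|R_0.
\]
For such a pair, the optimal colourings of $G+uv$ are those of $G$ that separate $u$ and $v$. They give $(u,v)$ the colours $(a,b)$ or $(b,a)$, and both occur. By Fact~\ref{fact:label}, $G+uv\in\cE_K$, and $u$ and $v$ are tied in $G+uv$. As this graph is $p/q$ times as likely as $G$, we obtain
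\begin{equation}\label{eq:tied}
\Ex[(x^*)^2;\cE_K]\le C\,\Ex\big[x^*R_0+\disc(X^*)/p;\,\cE_K\big].
\end{equation}

Let $Q=e+pj_*+px_0+\xi_1$. By \eqref{eq:jstar}, \eqref{eq:moments}, and the definition of $\Gamma$, we have $\Ex(\log Q)^4\le CL^4$. Lemma~\ref{lem:exc}\ref{e:b} with $j=\max\{x_0,j_*\}$ gives $p\,h(X_0)\le CQ^3$. Applying \eqref{eq:reg} and~\eqref{eq:xi} with $j=\max\{x^*,j_*\}$, we deduce that, for every $\eta>0$,
\[
\frac{\disc(X^*)}p\le\frac{Cj^{3/2}\log Q}{\sqrt p}\le\eta\big((x^*)^2+j_*^2\big)+\frac{C(\log Q)^4}{\eta^3p^2}.
\]
Take $\eta$ small and substitute this into~\eqref{eq:tied}. Using $\Ex j_*^2\le C/p^2$ and~\eqref{eq:radius}, we get
\[
\Ex[(x^*)^2;\cE_K]\le C\,\Ex\min\{R_0,K\}^2+CL^4/p^2\le CL^4K^{3/2}/\sqrt p.
\]
Together with~\eqref{eq:radius}, this gives $\Pr(x^*\ge K',\,x_0\le\eps_0n)\le CL^4/\sqrt{K'p}$ for all $K'\ge1/p$. The same bound is trivial for smaller $K'$. Integrate it over $K'\in(0,K]$ and use $x^*\le\min\{x^*,K\}+(x^*)^2/K$.
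\end{proof}

\begin{lemma}\label{lem:two}
For all $K>0$ and $K'\le\eps_0n$,
\[
\Ex[x_1;\,R_1\le K,\ x_1\le K']\le C\,\Ex[x^*;\,\diam\le2K,\ x_0\le K']+C/p.
\]
\end{lemma}

\begin{proof}
Suppose that $R_1\le K$ and $x_1\le K'$, and let $v\in X_1\cap V_a$ be ordinary. Among the aligned colourings that move $v$, take one of least deficit $i\in\{0,1\}$, and say it gives $v$ colour $b$. Join $v$ to a non-neighbour in $V_{a'}\setminus X_1$ for each $a'\notin\{a,b\}$, and also for $a'=a$ if $i=1$.

The minimum of $H$ grows by $i$, and every optimal colouring of the new graph $G'$ has deficit at most one in $G$. Once aligned, these colourings give $v$ exactly the colours $a$ and $b$. By Fact~\ref{fact:label}, $v\in X^*(G')$, and $G'$ has $\diam\le2K$ and $x_0\le K'$. Apply Lemma~\ref{lem:switch} and Lemma~\ref{lem:typ}\ref{t:ord}.
\end{proof}

Combining the last two lemmas, we have
\begin{equation}\label{eq:x1}
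\Ex[x_1;\,R_1\le K,\ x_1\le\eps_0n]\le CL^4\sqrt{K/p}\qquad\text{for }K\ge1/p.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}\ref{i:up}}
It remains to pass to larger deficits. Put $C_2=\lceil8r/\delta\rceil$.

\begin{lemma}\label{lem:flat}
For all $0\le d\le n$ and $0<K\le\eps_0n$,
\[
\Ex[x_d;\,x_{C_2(d+1)}<K]\le C(d+1)\,\Ex[x_1;\,x_1<K]+C(d+1)^2/p.
\]
\end{lemma}

\begin{proof}
Let $\kappa_v=\min\{i:v\in X_i\}$ and $g=\min\{i:x_i\ge K\}$. Define
\[
w_v=\big(\min\{(g-1)/C_2,\,d+1\}-\kappa_v\big)_+,
\]
and let $Z$ count the vertices with $w_v>0$. Then $Z\ge x_d$ if $x_{C_2(d+1)}<K$, and $Z=0$ unless $x_1<K$.

Adding a non-critical internal edge $uv$ lowers $g$ by at most one and does not increase $\kappa_v$. If $w_v>0$ and $u\notin X_{g-1}$, then a cheapest aligned colouring that moves $v$ separates it from $u$, so $\kappa_v$ drops by one. Thus, whenever $w_v>0$,
\[
w_v-w_v^+\le1/C_2-\1\{u\notin X_{g-1}\}+(d+2)\1\{uv\text{ is critical}\}.
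\]
If $w_v=0$, then the left-hand side is not positive. An unsaturated vertex has at least $\delta n/(4r)\ge2n/C_2$ non-neighbours in its class outside $X_{g-1}$, and at most $2nx_1$ ordered pairs are critical. Hence
\[
\sum\nolimits'(w_v-w_v^+)\le-cnZ+Cn+C(d+1)nx_1\1_{x_1<K}.
\]
By Lemma~\ref{lem:typ}\ref{t:dev}, $\sum_v\theta_vw_v\ge-C(d+1)n(\sqrt{pZ}+1)$. Lemma~\ref{lem:id} now gives
\[
\Ex Z\le C(d+1)\big(\Ex[x_1;\,x_1<K]+\sqrt{\Ex Z/p}+1/p\big),
\]
and the assertion follows.
\end{proof}

We can now bound $\Gamma$. Let $M=4(C_2+1)^2$ and fix $d$ and $K\le n$. If $K\le(d+1)^2/p$, then the expression in the definition of $\Gamma$ is at most one, so assume otherwise. If $MK>\eps_0n$, then it is at most $C$ by Lemma~\ref{lem:basic} and Markov's inequality. In the remaining case, Lemma~\ref{lem:flat} and \eqref{eq:x1} give
\begin{align*}
\Pr(x_d\ge K)&\le\Pr(x_{C_2(d+1)}\ge MK)+K^{-1}\Ex[x_d;\,x_{C_2(d+1)}<MK]\\
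&\le\Big(\frac\Gamma2+CL^4\Big)\frac{d+1}{\sqrt{Kp}}.
\end{align*}
Therefore $\Gamma\le\Gamma/2+C(\log(e+\Gamma))^4$, and so $\Gamma\le C$. \qed

\section{The lower bounds}\label{sec:lower}

From now on, $\Gamma$ and $L$ are bounded by constants.

\subsection{The flow of margins}
A \emph{cutoff} is a function of the form
\[
f=\min\Big\{1,\Big(2-\max_{s\in\mathcal S}\xi_s/\rho\Big)_+\Big\},
\]
where $\rho>0$ and $\mathcal S$ is a finite nonempty subset of $\{t,2t,4t,\dots\}$ for some $t\ge1$. Lowering $h_v$ by one multiplies its term in $\xi_s$ by a factor between $1$ and $1+C/s$. Moreover, $\xi_s<2\rho$ for all $s\in\mathcal S$ when $f>0$. Hence there are $\alpha_v\ge0$ with $\sum_v\alpha_v\le C\sum_{s\in\mathcal S}1/s\le C$ such that $f-\alpha_u-\alpha_v\le f^+\le f$ for every non-critical internal non-edge $uv$.

\begin{lemma}\label{lem:flow}
Let $f$ be a cutoff, let $d\ge1$, and let $C/\sqrt D\le\nu\le1/d$ for a large constant $C$. Then $F=f\sum_ve^{-\nu h_v}$ satisfies
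\[
\nu\,\Ex F\le\frac Cd\,\Ex\min\{x_d,F\}+C+\frac C{\nu p}e^{-c\nu^2D}.
\]
\end{lemma}

\begin{proof}
Recall that $\kappa_v=\min\{i:v\in X_i\}$, and take $w_v=fe^{-\nu h_v}(1+\min\{\kappa_v,d\})$. Adding a non-critical $uv$ multiplies $e^{-\nu h_v}$ by $e^\nu$. It lowers the last factor by at most one, and only if $v\in X_d$. If $uv$ is critical, then $u\in X_1$ or $\kappa_v\le1$. As $(d+1)\nu\le2$, in all cases
\[
w_v-w_v^+\le(d+1)e^{-\nu h_v}\big(-\nu f+2f\1_{u\in X_1}+3\alpha_u+3\alpha_v\big)+4fe^{-\nu h_v}\1_{v\in X_d}.
\]
All but $C$ vertices have at least $c'n$ non-neighbours in their class, where $c'=\delta/(2r)$. Hence
\[
\sum\nolimits'(w_v-w_v^+)\le(d+1)\big(-c'\nu nF+2Fx_1+Cn\big)+4n\min\{x_d,F\}.
\]
Since $F$ is tame, Lemma~\ref{lem:basic} gives $\Ex[Fx_1]\le Cn\,\Ex F/\sqrt D$. On the other hand, by Lemma~\ref{lem:typ}\ref{t:fine},
\[
\sum_v\theta_vw_v\ge-(d+1)\Big(C\sqrt DF+\frac{c'\nu D}2F+\sum_v\Big(\deg v-D-\frac{c'\nu D}2\Big)_+\Big).
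\]
For $\eta=c'\nu/4$, we have $x_+\le e^{\eta x}/\eta$ and $\Ex e^{\eta(\deg v-D)}\le e^{\eta^2D}$. The last sum thus has expectation at most $Cn\nu^{-1}e^{-c\nu^2D}$. Apply Lemma~\ref{lem:id}, divide by $(d+1)D$, and absorb the terms $C\,\Ex F/\sqrt D$ using the lower bound on $\nu$.
\end{proof}

\begin{prop}\label{prop:soft}
For every $\eps>0$, there are an integer $y\ge1$ and $c_1>0$ such that, if $D$ is large in terms of $\eps$ and $y\le T\le\sqrt D$, then $\Pr(N(T)\ge c_1T^2/p)\ge1-\eps$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:typ}\ref{t:fine} and Jensen's inequality, we may decrease the constant $c_0$ of Lemma~\ref{lem:exc} so that $\xi_{\sqrt D}\ge c_0$ in every typical graph. Put $\rho=2^{-20}c_0$ and fix $t\in[1,\sqrt D]$. Let $i^*$ be the least $i\ge0$ with $\xi_{2^it}>\rho$. By~\eqref{eq:xi}, $2^{i^*}t\le\sqrt D$. We claim that
\begin{equation}\label{eq:istar}
\Pr(i^*=i)\le Ci^{-3/2}\qquad\text{whenever $i\ge1$ and $2^it\le\sqrt D$}.
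\end{equation}

We may assume that $i$ is large. Put $T=2^it$ and $\nu=\sqrt i/T$. Let $f$ be the cutoff given by $\rho$ and $\mathcal S=\{t,2t,\dots,T/2\}$, and let $F$ be as in Lemma~\ref{lem:flow}. If $f>0$, then \eqref{eq:xi} shows that $\xi_s<c_0$ for all $s\in[t,T]$. In particular, $\Lambda_T\le C$ and $F\le CT^2/p$.

The key point is that, when $f>0$ and $j_*\le tT/p$, Lemma~\ref{lem:exc}\ref{e:a} forbids $R_1$ to lie between $tT/p$ and $T^2/p$. Consequently,
\begin{align*}
\Ex\min\{x_1,F\}\le{}&\Ex[x_1;\,R_1\le tT/p,\ x_1\le\eps_0n]+\Ex[F;\,x_1>\eps_0n]\\
&+\Ex[F;\,j_*>tT/p]+\Ex[F;\,R_1\ge T^2/p\ge j_*].
\end{align*}
By \eqref{eq:x1}, Lemma~\ref{lem:basic}, \eqref{eq:jstar}, and Proposition~\ref{prop:radius}, respectively, the four terms are at most
\[
\frac{C\sqrt{tT}}p,\qquad\frac{C\,\Ex F}{\sqrt D},\qquad\frac{CT^2e^{-T}}p,\qquad\frac{C\,\Ex F}T.
\]
Since $\nu^2D\ge i$ and $\sqrt{tT}=2^{-i/2}T$, Lemma~\ref{lem:flow} with $d=1$ yields
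\[
\frac{\sqrt i}T\,\Ex F\le\frac CT\,\Ex F+\frac{CT}pe^{-ci}.
\]
Hence $\Ex F\le Ce^{-ci}T^2/p$.

Now suppose that $i^*=i$, so that $f=1$ and $\xi_T>\rho$. By~\eqref{eq:moments}, the event $\xi_{T,i^{1/3}}>\rho/2$ has probability at most $Ci^{-3/2}$. Outside this event, $N(i^{1/3}T)\ge\rho T^2/(2p)$, and so $F\ge ce^{-i^{5/6}}T^2/p$. By Markov's inequality, this has probability at most $Ce^{i^{5/6}-ci}$. We have proved~\eqref{eq:istar}.

It follows from \eqref{eq:istar} and~\eqref{eq:xi} that there is $\eta>0$, depending on $\eps$ but not on $t$, such that $\xi_t\ge\eta$ with probability at least $1-\eps/2$. By~\eqref{eq:moments}, we may choose $y$ so that $\xi_{t,y}\le\eta/2$ with probability at least $1-\eps/2$. When both events hold, $N(yt)\ge\eta t^2/(2p)$. As $t\in[1,\sqrt D]$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\ref{i:low}}
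Fix $\eps>0$, let $y$ and $c_1$ be as in Proposition~\ref{prop:soft}, and assume that $D$ is large in terms of $\eps$. The proposition settles the case $d\ge y$. For $d<y$, it suffices to find many vertices that can be moved at no cost. Call a vertex \emph{free} in an optimal colouring if recolouring it alone can produce another optimal colouring. Let $I(G)$ be the largest number of free vertices in an optimal colouring.

By Theorem~\ref{thm:main}\ref{i:up}, \eqref{eq:jstar}, \eqref{eq:moments}, and Lemma~\ref{lem:exc}\ref{e:b}, for every fixed $i$ there is $M=M(i,\eps)$ such that
\begin{equation}\label{eq:sparse}
x_i+\sum_{v\in X_i}\deg(v,X_i)\le M/p\qquad\text{with probability at least }1-\eps.
\end{equation}
We may therefore choose an integer $M_1$, then put $y'=y+M_1(y+1)$ and $X'=X_{y'+y}$, and then choose $M_2$, so that the following event $\mathcal G$ has probability at least $1-5\eps$. The graph is typical, $|X'|\le\eps_0n$, and at least $c_1/(4p)$ vertices $v$ have these properties:
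\begin{itemize}
\item $h_v\le y$, $\deg(v,X_y)\le M_1$, and $\deg(v,X')\le M_2$;
\item $v$ and all its neighbours have degree at most $(1+\eps_0)D$.
\end{itemize}
Here we used that the expected number of vertices violating the second condition is at most $CnDe^{-cD}=CD^2e^{-cD}/p$.

Given $G\in\mathcal G$ and such a vertex $v\in V_a$, we form $G'$ in two steps.
\begin{enumerate}
\item For each neighbour $u\in X_y$ of $v$, and each colour $b$ to which $u$ is moved by an aligned colouring of deficit at most $y$, add $y+1$ edges from $u$ to $V_b\setminus X'$.
\item Add $h_v$ edges from $v$ to $V_a\setminus X'$.
\end{enumerate}
By~\eqref{eq:margin}, $\deg(u,V_b)\le(\deg u)/r+y+2x_y$ in the first step, and $\deg(v,V_a)\le(\deg v)/r$. Thus there are at least $\delta n/(2r)$ choices for each new edge.

Every colouring satisfies
\begin{equation}\label{eq:loss}
H_{G'}(\tau)-H_{G'}(\sigma)\ge\df_G(\tau)-y.
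\end{equation}
Let $\tau$ be optimal in $G'$ and aligned with $\sigma$. By~\eqref{eq:loss}, it has deficit at most $y$ in $G$, so it moves only vertices of $X_y$. It moves no neighbour of $v$, since this would make $y+1$ new edges monochromatic. Hence $v$ sees the same colours under $\tau$ as under $\sigma$. In $G'$, colour $a$ ties with another colour for being the least frequent among the neighbours of $v$. Thus $v$ is free in $\tau$, and the colouring $\tau'$ obtained by giving $v$ colour $a$ is optimal in $G'$.

As $\tau'$ moves no endpoint of a new edge, we have $\df_G(\tau')=H_{G'}(\tau')-H_{G'}(\sigma)\le0$. So $\tau'$ is optimal in $G$, and $\sigma$ is optimal in $G'$. If $v'\ne v$ is free in $\tau$, then the same argument applies after recolouring $v'$, and it shows that $v'$ is free in the colouring $\tau'$ of $G$. We conclude that $I(G')\le I(G)+1$ and that $v$ is free in every optimal colouring of $G'$.

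To apply Lemma~\ref{lem:switch}, we must recognise the vertices $u$ of the first step. A colouring of deficit at most $y$ in $G$ has deficit at most $y'$ in $G'$. Together with \eqref{eq:loss} and Fact~\ref{fact:label}, this gives $X_y(G)\subseteq X_{y'}(G')\subseteq X'$. The vertices $u$ are therefore among the at most $M_2$ neighbours of $v$ in $X_{y'}(G')$. Since at most $I(G')$ vertices are free in every optimal colouring of $G'$, the lemma yields, for every $m\ge0$,
\[
\frac{c_1}{4p}\Pr(\mathcal G,\ I<m)\le M'\,\Ex[I;\,I\le m]\le M'm,
\]
where $m$ is an integer and $M'$ depends only on $r,\delta,\eps$. Hence $\Pr(I<\lfloor\gamma/p\rfloor)\le6\eps$ for small enough $\gamma$. Dividing $\gamma$ by $y^2$ and rescaling $\eps$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}\ref{i:tail}}
Suppose first that $d\ge1$, and let $T\ge d$ satisfy $C\le T\le c\sqrt D$. By Proposition~\ref{prop:soft} and~\eqref{eq:moments}, there is a constant $\rho$ such that $N(T)\ge cT^2/p$ and $\xi_T\le\rho$ hold together with probability at least $1/2$. Take the cutoff given by $\rho$ and $\mathcal S=\{T\}$, and let $\nu=1/T$. Then $\Ex F\ge cT^2/p$ and $F\le CT^2/p$. If $T$ and $\sqrt D/T$ exceed a large constant, then the last two terms in Lemma~\ref{lem:flow} can be absorbed, and we obtain
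\[
\Ex\min\{x_d,CT^2/p\}\ge c\,dT/p.
\]
Choose $T=M\sqrt{Kp}$ for a large constant $M$, which is admissible when $k\le K\le cn$. By part~\ref{i:up}, $\Ex\min\{x_d,K\}\le Cd\sqrt{K/p}$, and this is at most half of the right-hand side above. Hence $\Pr(x_d\ge K)\ge cd/T$, as required.

Now let $d=0$ and $C/p\le K\le cn$. The two tail bounds for $x_1$ give $\Ex[x_1;\,x_1\le MK]\ge c\sqrt{K/p}$ for a large constant $M$. Lemma~\ref{lem:two} transfers this bound to $\Ex[x_0;\,x_0\le MK]$, with a smaller $c$. Since $\Ex\min\{x_0,\eta K\}\le C\sqrt{\eta K/p}$, we conclude that $\Pr(x_0\ge\eta K)\ge c/\sqrt{Kp}$ for a small constant $\eta$. The assertion follows by rescaling $K$, and by monotonicity when $Kp$ is bounded. \qed

\subsection{Proof of Theorem~\ref{thm:count}}
There are at most $r^{x_0}$ maximum cuts, so the upper bound in~(i) follows from Theorem~\ref{thm:main}\ref{i:up}. For the lower bound, fix $\eps>0$. By Theorem~\ref{thm:main}\ref{i:low} and~\eqref{eq:sparse}, with probability at least $1-3\eps$, some optimal colouring has $\lfloor\gamma/p\rfloor$ free vertices, which lie in $X_0$, and $X_0$ spans at most $M/p$ vertices and edges. By Tur\'an's theorem, these free vertices include an independent set of size $\gamma'/p$, where $\gamma'>0$ does not depend on $n$. Recolouring any subset of this set gives a maximum cut, and distinct subsets give distinct cuts. This proves~(i).

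Suppose now that $\delta\le p\le1-\delta$. Theorem~\ref{thm:main}\ref{i:tail} with $d=0$ and $K=1/p$ shows that the maximum cut is not unique with probability at least $c$.

In the other direction, there are integers $M,M'$, independent of $n$, such that, with probability at least $1/2$, the graph is typical, $x_0\le M$, $x_M\le M'$, and all degrees are at most $(1+\eps_0)D$. For each $u\in X_0$ and each colour $b$ to which an aligned optimal colouring moves $u$, join $u$ to a non-neighbour in $V_b\setminus X_M$. As before, there are $\Omega(n)$ choices for each edge. In the new graph $G'$, the only maximum cut is given by $\sigma$. Moreover, $X_0(G)\subseteq X_M(G')\subseteq X_M(G)$, so $G'$ arises from boundedly many lists. Lemma~\ref{lem:switch}, applied with an arbitrary fixed vertex $v$, shows that the maximum cut is unique with probability at least $c$. \qed

\subsection{Remaining questions}
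Our constant $\gamma$ in Theorem~\ref{thm:main}\ref{i:low} depends on the error probability. We have not shown that a single $\gamma$ works whp when $k\to\infty$, although we expect this to be true. Like~\cite{HSZ}, we have also assumed that $p$ is bounded away from one. It is natural to guess that $\out_d(\Gnp)$ has typical order $(d+1)^2/(p(1-p))$ whenever $np(1-p)\to\infty$ and $d\le\sqrt{np(1-p)}$, but our proof does not cover the case $p\to1$.

\end{document}
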